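\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{The Price of One Packet -- Sharp Field and Memory Thresholds for Network Coding in Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haeupler and M\'edard showed that random linear network coding spreads $k$ messages through an $l$-connected dynamic network on $n$ nodes in $O(n/l+k)$ rounds, even if each node codes over a single stored packet. Their proof uses a field of size $n^{\omega(1)}$.

This paper determines how large the field must be. Against an adaptive adversary, their protocols with $s$ packets over $\Fq$ have a sharp threshold at $(1-1/q)q^s\approx n/l$, below which they need $e^{\Omega(n)}$ rounds. With one packet, a field of size $4(n/l)^{1+\eps}$ gives the optimal stopping time, and a field of size $20n/l$ loses at most a factor $\log\log n$. Against an oblivious adversary we remove the assumption on the field altogether. A protocol that stores one packet, uses only XORs, and never sends and updates in the same round finishes in $O(n/l+k)$ rounds. The original protocols cannot do this, even on a fixed periodic schedule.
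\end{abstract}

\section{Introduction}\label{sec:intro}

Random linear network coding (RLNC) lets nodes that know nothing about the topology multicast at capacity~\cite{ho,chou}. It spreads $k$ messages through any always connected dynamic network on $n$ nodes in $O(n+k)$ rounds, and binary coefficients are enough for this~\cite{haeupler}. Each node, however, codes over everything it has heard. Haeupler and M\'edard~\cite{onepacket} studied finite memory variants, called FM-RLNC, that code over only $s$ active packets. Their main result \cite[Lemma~VI.1]{onepacket} is that $s=1$ gives stopping time $O(n/l+k)$ in $l$-connected networks controlled by an adaptive adversary. The proof takes the field size to be $q=n^{\omega(1)}$. Every packet carries $k\log_2 q$ bits of coefficients, so the saving in memory is paid for with longer headers.

We find out how much of this cost is needed. Throughout, let
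\[
\Lambda=(1-1/q)\,q^s .
\]

\emph{A sharp threshold.} If $n/l\le(1-\eps)\Lambda$, FM-RLNC finishes in $O(n/l+k\log q)$ rounds against every adaptive adversary (Theorem~\ref{thm:adaptive}). If $n/l\ge(1+\eps)(\Lambda+1)$, some adaptive adversary delays it for $e^{\Omega(n)}$ rounds (Lemma~\ref{lem:lower}). Over $\mathbb F_2$, the buffer size needed for time $O(n/l+k)$ is therefore $\log_2(n/l)+O(1)$. For this model, that answers the question on minimal buffers raised in~\cite{onepacket}.

\emph{One packet.} For $s=1$ the threshold is $q\approx n/l$. The bound $O(n/l+k)$ holds as soon as $q\ge4(n/l)^{1+\eps}$. At the smallest possible order, $q\ge 20n/l$, we obtain $O((n/l)\log\log n+k)$ (Theorem~\ref{thm:loglog}). We do not know whether this $\log\log n$ factor can be removed. For the fields used in~\cite{onepacket} we obtain the optimal leading constant, namely $(1+o(1))(n/l+k)$.

\emph{One packet and no large field.} Suppose the topologies are arbitrary but do not depend on the coins of the protocol. Then a half-duplex variant achieves $O(n/l+k)$ with $s=1$ and $q=2$ (Theorem~\ref{thm:xor}). The stopping time, the buffer and the field are then all optimal at once. The protocol has to be changed for this, because FM-RLNC needs $q^s\ge n^{1/2-o(1)}$ even on a fixed schedule (Lemma~\ref{lem:fixed}).

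\section{Related Work}

Finite memory coding was introduced by Lun et al.~\cite{lun}. That paper, and later work on finite buffers in static networks~\cite{vellambi,torabkhani}, describe buffer contents by Markov chains for large fields. Dynamic networks with adversarial topologies were studied by Kuhn, Lynch and Oshman~\cite{klo}. Haeupler and Karger~\cite{karger} brought network coding to their model and showed that the length of the header can dominate its cost.

We build on Haeupler's projection analysis~\cite{haeupler} and on its extension to forgetful nodes in~\cite{onepacket}. The latter paper also gives a lower bound, stated for $l=1$ and $q^s=n^{o(1)}$, whose argument yields a delay of about $e^{n/q^s}$. Our Lemma~\ref{lem:lower} refines its adversary. Haeupler, Kim and M\'edard~\cite{hkm} proved that FM-RLNC is exactly optimal on every oblivious schedule if coefficients have $\Theta(\log n)$ bits. We know of no earlier optimal bound for dynamic networks in which both $s$ and $q$ are constant.

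The closest precursor of Theorem~\ref{thm:xor} comes from random walks on groups. Peres and Sly~\cite{peressly} study random row additions along a fixed path. They show that a projection of this walk is the East model, extending an observation of~\cite{ads}. They then combine the spectral gap of that model, due to Aldous and Diaconis~\cite{aldous}, with a union bound over projections. In our language this treats asynchronous coding on a static path. We follow the same plan, and we use the standard comparison of constrained dynamics by deleting edges (see~\cite{cmrt}). We add a protocol that is reversible on every graph, changing topologies, and the gain of a factor $l$. The uncrossing argument in Lemma~\ref{lem:sample} is of the kind used for Rado's theorem and for generic points on flats~\cite{rado,lovasz}.

\section{The Dynamic Multicast Model}\label{sec:model}

There are $n$ nodes and $k$ messages. Each message is a vector over $\Fq$ and is initially given to at least one node. In round $t$ each node may broadcast one packet, which reaches its out-neighbors in a directed graph $G(t)$.

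Every $G(t)$ is \emph{$l$-connected}: $n>l$, and deleting fewer than $l$ nodes leaves the graph strongly connected. By Menger's theorem, for any two nodes $a\ne b$, either $(a,b)$ is an edge or there are $l$ internally disjoint paths from $a$ to $b$. An \emph{adaptive} adversary chooses $G(t)$ knowing everything that happened before round $t$. An \emph{oblivious} adversary chooses all graphs in advance.

We state our bounds for one recipient $b$ and a failure probability $\delta$. Replacing $\delta$ by $\delta/n$ covers all recipients.

The benchmark is $n/l+k$. Split the nodes into $\lfloor n/l\rfloor$ cliques of at least $l$ nodes each, and join consecutive cliques completely. Give all messages to one node in the first clique. Its $k$th packet cannot affect the last clique before round $n/l+k-3$, whatever the memory and the field.

\section{The Coding Protocols}\label{sec:alg}

A packet is a linear combination of the messages together with its coefficient vector in $\Fq^k$. We identify it with that vector. As in~\cite{onepacket}, each node keeps the messages it was given, and it has $s$ active packets, which start at zero. Let $X_v$ be the span of the messages and active packets of node $v$.

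The recipient $b$ also logs all packets it receives, and reads this log only to decode. Let $W$ be the span of the log and of $b$'s own messages. Then $X_b\subseteq W$, and $b$ can decode once $W=\Fq^k$.

In FM-RLNC every node $v$ broadcasts a uniformly random element of $X_v$ and then updates its active packets. The \emph{accumulator} adds to each active packet an independent uniformly random combination of the received packets. The \emph{recombinator} replaces its active packets by $s$ independent uniform samples from the span of its active and received packets. Statements about FM-RLNC apply to both variants.

Our \emph{XOR protocol} has $q=2$ and $s=1$. In every round each node does the following.
\begin{enumerate}
\item It adds a uniformly random subset of its own messages, if it has any, to its active packet.
\item It chooses by a fair coin whether to \emph{talk} or to \emph{listen}.
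\item If it talks, it broadcasts its active packet and receives nothing. If it listens, it adds a uniformly random subset of the packets it hears to its active packet.
\end{enumerate}
No packet is changed while it is being sent, so the last step is an invertible linear map on the contents of the network.

\subsection{Comparison of Costs}

RLNC over $\mathbb F_2$ has $k$-bit headers but keeps up to $k$ packets active. FM-RLNC as analyzed in~\cite{onepacket} keeps one packet, but has headers of $\omega(k\log n)$ bits and multiplies in a large field. The XOR protocol keeps one packet, has $k$-bit headers, and performs at most one XOR of packets per reception. It needs no identifiers, no feedback, and no knowledge of $n$ or $l$.

\section{Sharpening the Projection Analysis}\label{sec:analysis}

We use the following notion from~\cite{haeupler,onepacket}.

\begin{definition}
Let $\mu\in\Fq^k$ be nonzero. The \emph{value} of a packet $y$ is $\langle y,\mu\rangle$, and the packet is \emph{useful} if its value is nonzero. Node $v$ \emph{knows} $\mu$ if $X_v$ contains a useful packet. The recipient is \emph{informed} if $W$ contains one.
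\end{definition}

The recipient can decode exactly when it is informed for every $\mu\ne0$. Once $\mu$ is fixed, $a$ denotes a node that was given a useful message. This node always knows $\mu$, and we may assume $a\neq b$.

A uniform element of a space that contains a useful packet has a uniform value. This gives two facts about FM-RLNC.
\begin{itemize}
\item[(F1)] A node that knows $\mu$ sends a useful packet with probability $1-1/q$, independently of the other nodes.
\item[(F2)] Given the packets sent, nodes update independently. A node that knew $\mu$ or received a useful packet fails to know $\mu$ afterwards with probability at most $q^{-s}$. The probability is exactly $q^{-s}$ if the node received a useful packet and was given no useful message. All other nodes remain ignorant of $\mu$.
\end{itemize}

\subsection{Letting Nodes Forget}

The proof in~\cite{onepacket} needs rounds in which no node forgets $\mu$. We instead weigh the nodes that forget against the nodes that learn. Put $\nu=n/(lq^s)$.

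\begin{lemma}\label{lem:drift}
Let $\tau>0$ and $\sigma=1-e^{\tau}/q-\nu e^{\tau/l}$. Fix $\mu$ and run FM-RLNC from any state against an adaptive adversary. The probability that $b$ is uninformed after $T$ rounds is at most $\exp(\tau n/l-\tau\sigma T)$.
\end{lemma}
\begin{IEEEproof}
Consider a round that starts with $b$ uninformed, and condition on the past and on the graph. Let $K$ and $K'$ be the sets of nodes that know $\mu$ before and after the round. Then $a\in K$ and $b\notin K$.

Take $l$ internally disjoint paths from $a$ to $b$, or $l$ copies of the edge $(a,b)$ if it is present. Let $u_i$ be the last node of $K$ on path $i$. Let $\xi_i$ indicate that the packet of $u_i$ is not useful. If $b$ stays uninformed, the successors of the nodes $u_i$ with $\xi_i=0$ are inner nodes of their paths. They are therefore distinct, and they lie outside $K$. In that case
\[
|K'|\ge |K|+l-\textstyle\sum_i\xi_i-L,
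\]
where $L$ counts the failures described in (F2).

Let $\theta=\tau/l$. Given the packets, (F2) yields $\E e^{\theta L}\le\exp(nq^{-s}(e^\theta-1))$. The $\xi_i$ may be dependent, but convexity and (F1) give
\[
\E e^{\theta\sum_i\xi_i}\le\frac1l\sum_i\E e^{\tau\xi_i}\le\exp\big((e^\tau-1)/q\big).
\]
Using $e^x-1\le xe^x$ in both exponents, we obtain
\[
\E\big[e^{-\theta(|K'|-|K|)};\ b\text{ stays uninformed}\big]\le e^{-\tau\sigma}.
\]
Let $Z$ equal $e^{\theta(n-|K|)}$ while $b$ is uninformed, and $0$ afterwards. Initially $Z\le e^{\tau n/l}$, and each round multiplies its expectation by at most $e^{-\tau\sigma}$. Since $Z\ge1$ while $b$ is uninformed, the claim follows.
\end{IEEEproof}

\subsection{Following All Projections at Once}

A union bound over $\mu$ costs a factor $q^k$, which is expensive when $q$ is large and $\sigma>0$ forces $\tau$ to be small. For $s=1$ we can postpone this union bound by tracking subspaces. For an integer $\alpha\geq1$ and subspaces $S=(S_v)_v$ of $\Fq^k$, one per node, define
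\[
f_S(Y)=\#\{v: S_v\subseteq Y\}+\alpha\codim Y .
\]

\begin{lemma}\label{lem:sample}
Fix a subspace $W$. Replace each $S_v$ independently by a random subspace $S_v'\subseteq S_v$ such that $\Pr[S'_v\subseteq Y]\le1/q$ whenever $S_v\not\subseteq Y$. Then the increase of $\max_{Y\supseteq W}f_S(Y)$ is stochastically dominated by $\mathrm{Bin}(n,1/q)$.
\end{lemma}
\begin{IEEEproof}
Make the replacements one at a time. Replacing $S_v$ raises the maximum by at most one. It does so only if some maximizer $Y$ has $S_v\not\subseteq Y$ and $S_v'\subseteq Y$.

Let $Y$ and $Y'$ be maximizers that do not contain $S_v$. Codimension is modular, and every indicator in $f_S$ is supermodular. Hence
\begin{multline*}
f_S(Y+Y')+f_S(Y\cap Y')\\
\ge f_S(Y)+f_S(Y')+\mathbf 1[S_v\subseteq Y+Y'].
\end{multline*}
So $Y+Y'$ is again a maximizer that does not contain $S_v$. If such maximizers exist, there is thus a largest one, $Y^*$. An increase requires $S_v'\subseteq Y^*$, which has probability at most $1/q$.
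\end{IEEEproof}

Let $\Phi_\alpha=\max_{Y\supseteq W}f_X(Y)$, where $X=(X_v)_v$ and $W$ describe the current state of the protocol.

\begin{lemma}\label{lem:potential}
Run FM-RLNC with $s=1$ and $q\ge20n/l$, and let $\alpha\ge2l$. If $\Phi_\alpha\ge n+l$ before a round, then its value $\Phi'_\alpha$ after the round satisfies $\E e^{(\Phi_\alpha'-\Phi_\alpha)/l}\le e^{-1/2}$.
\end{lemma}
\begin{IEEEproof}
Write $\Phi=\Phi_\alpha$ and $K(Y)=\{v:X_v\not\subseteq Y\}$. Call $Y\supseteq W$ \emph{exceptional} if $|K(Y)|<l$ and $f_X(Y)>\Phi-l$.

At most one subspace is exceptional. Indeed, if $Y$ and $Y'$ both are and $Y\cap Y'\ne Y$, then
\[
f_X(Y\cap Y')\ge f_X(Y)-|K(Y')|+\alpha>\Phi,
\]
which is impossible. The whole space is not exceptional, because $f_X(\Fq^k)=n$. An exceptional subspace therefore misses some message. Let $\xi$ indicate that an exceptional subspace exists and contains all packets sent in this round. Then $\Pr[\xi=1]\le1/q$.

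\emph{Sending.} Let $P_u$ be the span of the packet sent by $u$. By Lemma~\ref{lem:sample}, $f_P(Y)\le\Phi+B_1$ for all $Y\supseteq W$, where $B_1\ge0$ is dominated by $\mathrm{Bin}(n,1/q)$.

\emph{Receiving.} Let $S_v$ be the span of $X_v$ and the packets received by $v$. Let $W'$ be the new value of $W$. We claim that every $Y\supseteq W'$ satisfies
\begin{equation}\label{eq:receive}
f_S(Y)\le\Phi-l+B_1+l\xi .
\end{equation}
Let $D=\{u:P_u\not\subseteq Y\}$. Neither $b$ nor any in-neighbor of $b$ lies in $D$.

Suppose $D\neq\emptyset$. The out-neighbors of $D$ outside $D$ separate $D$ from $b$, so there are at least $l$ of them. These nodes and the nodes of $D$ all have $S_v\not\subseteq Y$. Thus $f_S(Y)\le f_P(Y)-l$, which gives \eqref{eq:receive}.

Suppose $D=\emptyset$. Then $f_S(Y)\le f_X(Y)=f_P(Y)-|K(Y)|$. This gives \eqref{eq:receive} unless $Y$ is exceptional. If it is, then $\xi=1$, and \eqref{eq:receive} follows from $f_X(Y)\le\Phi$.

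\emph{Storing.} The update replaces each $S_v$ by a subspace as in Lemma~\ref{lem:sample}. To see this, let $S_v\not\subseteq Y$. If a message of $v$ lies outside $Y$, the new $X_v$ is never contained in $Y$. Otherwise the new active packet lies in $Y$ with probability at most $1/q$, under either variant. Hence
\[
\Phi'_\alpha\le\Phi-l+l\xi+B_1+B_2,
\]
where $B_2$ is dominated by $\mathrm{Bin}(n,1/q)$ given the packets sent.

For $x>0$ we have $e^{x/l}-1\le(e^x-1)/l$. So each of $\E e^{x\xi}$, $\E e^{xB_1/l}$ and the conditional expectation of $e^{xB_2/l}$ is at most $\exp((e^x-1)/20)$. Applying Cauchy--Schwarz to $\xi$ and $B_1$ gives
\[
\E e^{(\Phi'_\alpha-\Phi)/l}\le\exp\Big(-1+\frac{e^2-1}{20}+\frac{e-1}{20}\Big)\le e^{-1/2}.
\]
\end{IEEEproof}

\subsection{Reversible Projections}

In the XOR protocol a node that hears a useful packet forgets $\mu$ half of the time, so counting the nodes that know $\mu$ no longer works. We use reversibility instead.

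Fix $\mu$, and let $z_v\in\mathbb F_2$ be the value of the active packet of $v$. While $b$ is uninformed, $z_b=0$. Step~1 makes $z_a$ a fresh uniform bit in every round. The remaining values form a state $z\in\Omega$, where $\Omega$ is the set of bit vectors indexed by the nodes other than $a$ and $b$.

We describe a step of the protocol by its \emph{kernel}, the matrix on $\Omega$ whose $(z,z')$ entry is the probability of moving from $z$ to $z'$ without informing $b$. We write $\|\cdot\|$ for the Euclidean operator norm and $\preceq$ for the positive semidefinite order.

\begin{lemma}\label{lem:projection}
Fix $z_a$ and fix which nodes talk. Let $\Pi_G$ be the kernel of step~3 on the graph $G$. Then $\Pi_G$ is an orthogonal projection, and $\Pi_G\preceq\Pi_H$ for every subgraph $H$ of $G$.
\end{lemma}
\begin{IEEEproof}
The values of the talkers do not change, so $\Pi_G$ is block diagonal, with blocks indexed by these values. A block is zero if $b$ listens and has a talking in-neighbor of value~$1$. Otherwise, every listener with such an in-neighbor gets an independent uniform value, and all other values stay the same. The block then averages over the coordinates of those listeners. In both cases it is an orthogonal projection, and deleting edges can only enlarge its range.
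\end{IEEEproof}

Let $M_m$ be the kernel of steps~2 and~3 on the directed path $0,1,\dots,m+1$. Here node $0$ has value $1$, node $m+1$ is the recipient, and all $m+2$ nodes toss their coins. This is a discrete-time East model with absorption. The next lemma is a version of the spectral gap theorem of~\cite{aldous}, and we prove it directly.

\begin{lemma}\label{lem:path}
For all $m\ge0$ we have $\|M_m\|\le\rho:=1-1/3600$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:projection}, $M_m$ is symmetric, and its entries are nonnegative. It therefore suffices to find a positive function $\varphi$ with $M_m\varphi\le\rho\varphi$.

Extend $z$ to all integers by $z_0=1$ and $z_i=0$ for $i<0$ and $i>m$. Run one round on the infinite path. Let $E_i$ be the event that $i-1$ talks, $i$ listens, and $i$ decides to add what it hears. Site $i$ flips exactly when $E_i$ occurs and $z_{i-1}=1$. Each $E_i$ has probability $1/8$. The events $E_i$ and $E_{i+1}$ are disjoint, and $E_i$ and $E_{i+2}$ are independent. Unless the recipient is informed, this round has the same outcome as the round on the finite path.

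Let $F=\max\{i:z_i=1\}$ and
\[
h(z)=F+\tfrac13\,\mathbf 1[z_{F-1}=0].
\]
The change $\Delta$ of $h$ in the round satisfies $|\Delta|\le1$. We bound its mean in two cases.

Suppose $z_{F-1}=0$. Then site $F$ cannot flip. On $E_{F+1}$ we have $\Delta=2/3$. Otherwise $\Delta=0$, except that $\Delta=-1/3$ is possible on $E_{F-1}\setminus E_{F+1}$. Thus $\E\Delta\ge\frac1{12}-\frac13\cdot\frac7{64}=\frac9{192}$.

Suppose $z_{F-1}=1$. Then $F$ increases by one on $E_{F+1}$ and decreases by one on $E_F$. So $\E\Delta$ is one third of the probability that the site behind the new $F$ has value $0$. If $z_{F-2}=0$, this happens on $E_F\setminus E_{F-2}$. If $z_{F-2}=1$, it happens on $E_{F-1}\setminus E_{F+1}$. Both events have probability $7/64$, so $\E\Delta\ge\frac7{192}$.

In both cases $\E\Delta\ge1/30$. Take $\varphi=e^{-h/60}$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
M_m\varphi\le\varphi\,\E e^{-\Delta/60}\le\Big(1-\frac1{1800}+\frac1{3600}\Big)\varphi=\rho\varphi .
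\]
\end{IEEEproof}

\subsection{Where FM-RLNC Fails}

We end this section with two lower bounds. In both, only the node $a$ is given the first message, and $\mu$ is the first unit vector. All graphs are undirected.

\begin{lemma}\label{lem:lower}
Let $0<\eps\le1$ and $n/l\ge(1+\eps)(\Lambda+1)$. There is an adaptive adversary with $l$-connected graphs against which FM-RLNC lets $b$ decode within $T\geq 1$ rounds with probability at most $9T e^{-\eps^2n/12}$.
\end{lemma}
\begin{IEEEproof}
Let $K$ be the set of nodes that know $\mu$, and let $x=\max\{|K|,l\}$. Initially $x=l<n-l$. While $x<n-l$, the adversary picks a set $A\supseteq K$ of size $x$ that avoids $b$. It puts a clique on $A$ and a clique on the complement of $A$. It joins the two by a matching of $l$ edges that avoids $b$. This graph is $l$-connected, and no neighbor of $b$ knows $\mu$. So $b$ stays uninformed as long as $x<n-l$.

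Let $e^\theta=1+\eps/2$ and $w=q^{-s}+(1-q^{-s})e^\theta$, and let $\beta=we^{-\theta}\le1$. We bound $\E e^{\theta|K'|}$, where $K'$ is the value of $K$ after the round.

With probability $q^{-|K|}$ no useful packet is sent, and then $K'\subseteq K$. This case contributes at most $(e^\theta/q)^{|K|}\le1$.

Otherwise some $u\in K$ sends a useful packet, which reaches all other nodes of $A$. Let $g$ be the number of useful packets that cross the matching. It is dominated by $\mathrm{Bin}(l,1-1/q)$. Only the $x$ nodes of $A$ and $g$ further nodes can be in $K'$. By (F2), each of them other than $a$ and $u$ is in $K'$ independently with probability exactly $1-q^{-s}$. This case contributes at most
\[
\beta^{-2}\,\E w^{x+g}\le\Psi(x):=\beta^{-2}w^x\exp\big(l(1-1/q)(e^\theta-1)\big).
\]

Let $H=2+e^\theta l\Lambda$, and note that $H\ge l$. Since $\beta\le\exp(-q^{-s}(1-e^{-\theta}))$, we have $\Psi(y)\le e^{\theta y}$ for all real $y\ge H$. As $\Psi$ is increasing, $\Psi(x)\le e^{\theta x}+e^{\theta H}$ for every $x$. The next value $x'$ of $x$ therefore satisfies
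\[
\E e^{\theta x'}\le e^{\theta l}+1+\Psi(x)\le e^{\theta x}+3e^{\theta H}.
\]
Stop the process when $x\ge n-l$. After $T$ rounds, $\E e^{\theta x}\le4Te^{\theta H}$. So the process has stopped with probability at most $4Te^{-\theta(n-l-H)}$. By the hypothesis,
\[
n-l-H\ge n-2-\frac{1+\eps/2}{1+\eps}\,n\ge\frac{\eps n}4-2 .
\]
The claim follows from $e^{2\theta}\le9/4$ and $\theta\ge\eps/3$.
\end{IEEEproof}

One might blame this on the adaptivity of the adversary. The next lemma shows that FM-RLNC has a second weakness: two neighbors that update at the same time can erase each other's knowledge.

\begin{lemma}\label{lem:fixed}
For even $n\ge6$ there is a fixed periodic sequence of connected graphs on which FM-RLNC lets $b$ decode within $T$ rounds with probability at most $T\exp(-(n-6)/(128q^{2s}))$.
\end{lemma}
\begin{IEEEproof}
Split the nodes other than $a$ and $b$ into $m=(n-2)/2$ pairs, and join the two nodes of each pair permanently. The pairs take turns cyclically, one per round. One node of the current pair is the \emph{hub} and is joined to all other nodes. There are no further edges.

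The recipient hears only hubs. Up to the first round in which the hub knows $\mu$, all values evolve as if hubs sent the zero packet. It suffices to bound the probability that the hub of a given round knows $\mu$ in this modified process.

Before its first turn a pair does not know $\mu$. Between two turns it is cut off from the rest for $m-1$ rounds. If exactly one of its nodes knows $\mu$, then both do after one round with probability at least $1/8$. If both do, then neither does after one round with probability at least $q^{-2s}/4$. Once neither does, this persists until the next turn. So the hub knows $\mu$ with probability at most
\[
(1-q^{-2s}/32)^{\lfloor(m-1)/2\rfloor}\le\exp\big(-(n-6)/(128q^{2s})\big).
\]
A union bound over the rounds completes the proof.
\end{IEEEproof}

\section{Main Results}\label{sec:results}

We begin with the setting of \cite[Lemma~VI.1]{onepacket}. The protocol and the adversary are the same as there. The hypothesis on $q$ and $s$ is the one that Lemma~\ref{lem:lower} shows to be necessary, up to the factors $1\pm\eps$ and the additive $1$.

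\begin{theorem}\label{thm:adaptive}
Let $0<\eps<1$ and $n/l\le(1-\eps)\Lambda$. Put $R=\min\{\ln q,\ l\ln(lq^s/n)\}$. Against every adaptive adversary, FM-RLNC lets $b$ decode with probability at least $1-\delta$ within
\[
\Big\lceil\frac4\eps\Big(\frac nl+\frac{8(k\ln q+\ln(1/\delta))}{\eps R}\Big)\Big\rceil
\]
rounds.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:drift} and a union bound over $\mu$, whenever $\sigma>0$ it suffices to run for
\begin{equation}\label{eq:time}
T\ge\frac1\sigma\Big(\frac nl+\frac{k\ln q+\ln(1/\delta)}{\tau}\Big)
\end{equation}
rounds. Take $c=\eps/8$ and $\tau=cR$. The hypothesis gives $1/q+\nu\le1-\eps/2$. By concavity,
\[
1-\sigma\le q^{c-1}+\nu^{1-c}\le2^c(1/q+\nu)^{1-c}\le e^{-\eps/3}.
\]
Hence $\sigma\ge\eps/4$, and the theorem follows from \eqref{eq:time}.
\end{IEEEproof}

For fixed $\eps$ we have $R\ge\min\{\ln q,\eps l\}$. The bound is therefore the optimal $O(n/l+k+\log(1/\delta))$ in each of the following cases:
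\begin{itemize}
\item[(a)] $q^s\ge q^{\gamma}n/l$ for a constant $\gamma>0$. This includes $s=1$ with $q\ge4(n/l)^{1+\eps}$. Here the last term improves to $\log(1/\delta)/\log q$.
\item[(b)] $\log q=O(l)$. This includes every fixed field.
\item[(c)] $k\log q=O(n)$.
\end{itemize}
For $q=2$, for example, $s\ge\log_2(n/l)+2$ gives optimal time, while $s\le\log_2(n/l)-1$ gives exponential time.

For $q=n^{\omega(1)}$ we can take $\tau=\ln(q/n^2)$ in \eqref{eq:time}, which gives $\sigma\ge1-2/n$. For $\delta=n^{-O(1)}$ the stopping time is then $\lceil(1+o(1))(n/l+k)\rceil$. The leading constant matches the example in Section~\ref{sec:model}.

With one packet and $q=\Theta(n/l)$, Theorem~\ref{thm:adaptive} can lose a factor $\log n$ on $k$. The subspace potential removes that loss, at the cost of a much smaller one on $n/l$.

\begin{theorem}\label{thm:loglog}
Let $s=1$ and $q\ge20n/l$. Against every adaptive adversary, FM-RLNC lets $b$ decode with probability at least $1-\delta$ within $O\big((n/l)\log\log n+k+\log(1/\delta)\big)$ rounds.
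\end{theorem}
\begin{IEEEproof}
Cases (a) and (b) cover $q\ge n^2$ and $l\ge\ln q$. So assume $q<n^2$ and $l<\ln q$.

We divide the execution into stages with $\alpha=2l,4l,8l,\dots$, up to the first $\alpha\ge\ln q$. There are $O(\log\log n)$ stages. A stage ends as soon as $\Phi_\alpha<n+l$. By Lemma~\ref{lem:potential}, a stage that starts with $\Phi_\alpha\le n+\Delta$ lasts more than $t$ rounds with probability at most $e^{\Delta/l-t/2}$.

For the first stage we can take $\Delta=2lk$. For each later stage we can take $\Delta=3n$, because $\Phi_{2\alpha}\le2\Phi_\alpha\le4n$ when the previous stage ends.

At the end of the last stage, $\alpha\codim W\le\Phi_\alpha\le2n$. So $b$ is uninformed for at most $q^{2n/\alpha}\le e^{2n}$ vectors $\mu$. Apply Lemma~\ref{lem:drift} to each of them with $\tau=l/2$. Here $\sigma\ge1-q^{-1/2}-\sqrt e/20\ge1/2$. This final phase lasts more than $t$ rounds with probability at most $e^{5n/2-lt/4}$.

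Thus the first stage takes $O(k)$ rounds, and every other stage and the final phase take $O(n/l)$ rounds, each up to an excess. Given the past, each excess is larger than $t$ with probability $O(e^{-t/4})$. The excesses therefore sum to $O(\log\log n+\log(1/\delta))$ with probability at least $1-\delta$.
\end{IEEEproof}

Together with case (c), this shows that one packet and $q=\Theta(n/l)$ give the optimal order unless $n/\log n\ll k\ll(n/l)\log\log n$.

We now turn to oblivious adversaries, for which no large field is needed.

\begin{theorem}\label{thm:xor}
On every sequence of $l$-connected directed graphs that is fixed in advance, the XOR protocol lets $b$ decode with probability at least $1-\delta$ within $O(n/l+k+\log(1/\delta))$ rounds.
\end{theorem}
\begin{IEEEproof}
Fix $\mu$. Call a round \emph{good} if $z_a=1$ after step~1, $a$ talks, and $b$ listens. The three bits involved are uniform, and they are independent across rounds and of the coins of all other nodes. Condition on these bits for all rounds.

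The state $z$ is then a Markov chain, whose kernel in round $t$ is $JN_t$. The matrix $J$ describes step~1. It is an average of permutation matrices, so $\|J\|\le1$. The matrix $N_t$ is the average of $\Pi_{G(t)}$ over the choices in step~2 of the nodes other than $a$ and $b$. By Lemma~\ref{lem:projection}, $0\preceq N_t\preceq I$.

We claim that $\|N_t\|\le\rho^l$ in a good round. If $(a,b)$ is an edge, then $N_t=0$. Otherwise take $l$ internally disjoint paths from $a$ to $b$, with $m_1,\dots,m_l$ inner nodes. Let $H$ be their union, with the first and the last edge of each path deleted independently with probability $1/2$. These deletions have the same effect as giving each path private copies of $a$ and $b$ that toss their own coins.

The paths then use disjoint coordinates and independent coins, and $b$ stays uninformed exactly when no path informs it. Lemma~\ref{lem:projection} gives
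\[
0\preceq N_t\preceq\E\,\Pi_H=M_{m_1}\otimes\dots\otimes M_{m_l}\otimes I .
\]
The claim now follows from Lemma~\ref{lem:path}.

The probability that $b$ is uninformed after $T$ rounds is an entry of the vector $JN_1\cdots JN_T\mathbf 1$, where $\mathbf 1$ is the all-ones vector on $\Omega$. Since $\|\mathbf 1\|\le2^{n/2}$, this entry is at most $2^{n/2}\rho^{lg}$, where $g$ is the number of good rounds.

Finally, $g$ has distribution $\mathrm{Bin}(T,1/8)$. By the Chernoff bound, $g<T/16$ has probability at most $e^{-T/64}$. A union bound over $\mu$ shows that $b$ fails to decode with probability at most
\[
2^k\big(e^{-T/64}+2^{n/2}\rho^{\,lT/16}\big).
\]
This is at most $\delta$ for some $T=O(n/l+k+\log(1/\delta))$.
\end{IEEEproof}

The same method applies to the asynchronous single transfer model, where the accumulator is already reversible. In round $t$ at most one directed edge carries a packet, and edge $e$ is chosen with probability $w_t(e)$. For this model \cite[Lemma~VI.4]{onepacket} uses $q=2$ and $s=\Omega(\log n)$. That lemma allows adaptive weights and cuts that are large only on average. For weights fixed in advance with large cuts in every round, one packet is enough.

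\begin{theorem}\label{thm:async}
Suppose the weights $w_t$ are fixed in advance, and in every round every nonempty proper set of nodes has outgoing weight at least $C$. Then the accumulator with $q=2$ and $s=1$ lets $b$ decode with probability at least $1-\delta$ within $O((n+k+\log(1/\delta))/C)$ rounds.
\end{theorem}
\begin{IEEEproof}
Fix $\mu$. A transfer along $e=(u,v)$ has kernel $(I+\Pi_e)/2$, where $\Pi_e$ is the following orthogonal projection. On states in which $u$ does not know $\mu$ it is the identity. On the other states it averages over $z_v$, except that it is zero if $v=b$ and the identity if $v=a$.

Let $\Pi'_e$ be defined in the same way, but with all useful messages outside $a$ ignored. Then $\Pi_e\preceq\Pi'_e$. Consider a simple path $\gamma$ from $a$ to $b$ with $m$ inner nodes. The kernel $M_m\otimes I$ is the expected product of the $\Pi_e'$ over those edges of $\gamma$ whose tail talks and whose head listens. These edges form a matching, so their projections commute. Each edge occurs with probability $1/4$. Commuting orthogonal projections satisfy $I-\prod\Pi'_e\preceq\sum(I-\Pi'_e)$. Hence Lemma~\ref{lem:path} gives
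\[
(1-\rho)I\preceq I-M_m\otimes I\preceq\tfrac14\textstyle\sum_{e\in\gamma}(I-\Pi_e).
\]

By the max-flow min-cut theorem, the capacities $w_t$ carry a flow of value $C$ from $a$ to $b$. Decompose it into simple paths and sum the last inequality over them, weighted by their flow. The kernel of round $t$ then satisfies
\[
0\preceq I-\tfrac12\textstyle\sum_e w_t(e)(I-\Pi_e)\preceq\big(1-2(1-\rho)C\big)I .
\]
As before, $b$ fails to decode after $T$ rounds with probability at most $2^{k+n/2}e^{-CT/1800}$.
\end{IEEEproof}

\section{Conclusion}

Against an adaptive adversary, FM-RLNC is fast when the nodes that forget a projection in a round are fewer than the nodes that connectivity forces to learn it. Beyond that point it is exponentially slow. The threshold is $(1-1/q)q^s\approx n/l$. Against an oblivious adversary forgetting does no harm if the updates are invertible, and one binary packet per node gives the optimal order.

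We have not shown that FM-RLNC achieves $O(n/l+k)$ for all parameters above the threshold. Outside cases (a)--(c), our bounds lose up to a factor $\log\log n$ when $s=1$ and $q\ge20n/l$, and up to a factor $\log q$ otherwise. Our lower bounds concern FM-RLNC only, so it is open whether some other protocol with one binary packet achieves $O(n/l+k)$ against an adaptive adversary. It is also open whether the XOR protocol matches the isoperimetric bound of \cite[Lemma~VI.3]{onepacket}.

\end{document}
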